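\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\id}{{\mathit{id}}}
\newcommand{\hn}{{\scriptscriptstyle H}}
\newcommand{\htop}{\operatorname{h_{\scriptscriptstyle top}}}
\newcommand{\hhbr}{\hat{\hbar}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[An Elementary Bound on Barcode Growth]{An Elementary Bound on
  the Growth of the Floer Barcode}
\author{Claude}
\date{Autonomous unpublished manuscript}


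\begin{abstract}
  We give an elementary proof of the theorem of \c{C}ineli, Ginzburg
  and G\"urel that the sequential barcode entropy of a compactly
  supported Hamiltonian diffeomorphism does not exceed its topological
  entropy. The proof uses neither Yomdin's theorem nor Crofton's
  inequality. We show by Taylor's formula that on a Bowen ball the
  iterates of a smooth map are close to polynomials of low degree, and
  then count intersections by B\'ezout's theorem. The resulting bound
  also covers exponentially short bars and the total persistence with
  any positive exponent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper is the inequality between the barcode entropy
and the topological entropy of a compactly supported Hamiltonian
diffeomorphism $\varphi$. Our aim is to prove it with as little
machinery as possible.

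Let $b_\eps\big(L,L^k\big)$ be the number of bars longer than $\eps$ in
the Floer barcode of the Lagrangian submanifolds $L$ and
$L^k=\varphi^k(L')$. \c{C}ineli, Ginzburg and G\"urel showed in
\cite{CGG:Entropy} that for a fixed $\eps$ this number grows with
exponential rate at most $\htop(\varphi)$. In \cite{CGG:Growth} they
proved that the same is true when $\eps=\eps_k$ decays
subexponentially. In other words, the \emph{sequential barcode entropy}
is bounded by the topological entropy.

Their proof passes through the volume of $L^k$. First, Crofton's
inequality for a family of perturbations of $L$, called a Lagrangian
tomograph, bounds $b_\eps$ by the volume. Then Yomdin's theorem,
\cite{Yo}, bounds the volume growth by the entropy. All proofs known to
us follow this route, including the one in the recent lecture notes
\cite{CGGM} and the variants for other settings; see, e.g.,
\cite{GH,GGM}. Most of the difficulty lies in the second step. Yomdin's
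theorem is proved by repeatedly subdividing and reparametrizing the
iterated submanifold, and it depends on a hard result from
semialgebraic geometry, the Yomdin--Gromov algebraic lemma; see
\cite{Bu:AL,Gr}.

Here we dispense with both steps and count the intersections directly.
The key point, Lemma \ref{lemma:comp}, is that a map with small image
remains almost as easy to approximate by polynomials after it is
composed with a smooth map $g$. At first sight this is implausible, for
degrees multiply under composition. However, if $P$ is a rough
approximation of $F$ and $Q$ is a fine one, then
\[
  g(F)\approx g(P)+Dg(P)(Q-P).
\]
Only the low-degree polynomial $P$ is substituted into nonlinear maps,
while $Q$ enters linearly. As a result, on a Bowen ball $\varphi^k$ is
exponentially close to a polynomial map whose degree grows at an
arbitrarily small exponential rate. Nothing is reparametrized, and the
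shape of the Bowen ball plays no role. After a small perturbation the
intersections are transverse enough to survive the approximation, and
B\'ezout's theorem bounds their number.

Apart from the stability of barcodes, which is common to all proofs,
the argument uses only calculus and B\'ezout's theorem. It is given in
full in Sections \ref{sec:approx}--\ref{sec:pf-thm}. It also yields more
than the original theorem: $\eps_k$ may decay at any exponential rate.
In Section \ref{sec:refinements} we use this to answer a question from
\cite{CGG:Growth} about total persistence. There we also observe that
Yomdin's inequality itself follows from our count in a few lines.

Several ingredients are borrowed. The reduction to counting
intersections with a perturbation taken from a finite-dimensional
family comes from \cite{CGG:Entropy,CGG:Growth}; see also \cite{Ar}. The
idea of localizing to Bowen balls and approximating by polynomials is
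Yomdin's, \cite{Yo}, as is the use of approximation rates to measure
complexity, \cite{Yo:Compl}. Algebraic approximation was used to count
periodic points in \cite{AM}, and in combination with quantitative
non-degeneracy in \cite{Bu:Per,Yo:KS}. It was applied to barcodes of
functions in \cite{BP3S2}. Counting by critical points of a polynomial
is as in \cite{Mi}, and linearization at a rough approximation is
familiar from Newton's method and from paradifferential calculus,
\cite{Bo}. What appears to be new is Lemma \ref{lemma:comp} and its use
in place of the reparametrization theory.

\section{Definitions and results}
\label{sec:results}

\subsection{Floer homology and barcodes}
\label{sec:def}

Our setting is that of \cite[Sect.\ 2.1]{CGG:Growth}. The symplectic
manifold $M^{2n}$ is closed, or well-behaved enough at infinity for
Floer theory to apply. The Lagrangian submanifolds $L$ and $L'$ are
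closed, Hamiltonian isotopic and monotone, with minimal Maslov number
at least two. All maps are $C^\infty$-smooth, all Hamiltonians are
compactly supported, and logarithms are to base 2. For a Hamiltonian
diffeomorphism $\varphi$, we write $\|\varphi\|_{\hn}$ for its Hofer
norm and set $L^k=\varphi^k(L')$. By $\htop(\varphi)$ we mean the
topological entropy of $\varphi$ on any compact set containing its
support.

Let $K$ be Hamiltonian isotopic to $L$. When $K\pitchfork L$, the Floer
complex of $(L,K)$ over the universal Novikov field with coefficients
in $\F_2$ has a barcode $\CB(L,K)$. This is a multiset of at most
$|L\cap K|$ lengths in $(0,\infty]$, called bars, and $b_\eps(L,K)$ is
the number of bars greater than $\eps$. For an arbitrary $K$, one sets
\[
  b_\eps(L,K):=\liminf_{\tilde K\to K}b_\eps(L,\tilde K),
\]
where $\tilde K\pitchfork L$ is Hamiltonian isotopic to $K$ and
converges to $K$ in the $C^\infty$-topology. Note that $b_\eps$ is
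non-increasing in $\eps$.

The only result from Floer theory that enters the proof is the
stability theorem; see \cite[Sect.\ 12]{UZ} and \cite{Us}. It asserts
that if $K$ and $\psi(K)$ are transverse to $L$ and
$\|\psi\|_{\hn}<\delta$, then $\CB(L,K)$ and $\CB(L,\psi(K))$ are in
bijection after some bars shorter than $2\delta$ are discarded. Hence
\begin{equation}
  \label{eq:stability}
  b_\eps(L,K)\leq |L\cap\psi(K)|
  \quad\textrm{whenever }\ \psi(K)\pitchfork L\ \textrm{ and }\
  \|\psi\|_{\hn}<\eps/2 .
\end{equation}
This remains true when $K$ is not transverse to $L$. Indeed, it suffices
to apply it to transverse perturbations $\tilde K$ of $K$ generated by
$C^\infty$-small Hamiltonians and pass to the limit.

\subsection{Barcode growth and sequential entropy}
\label{sec:growth}

Following \cite{CGG:Growth}, we call a bounded sequence $\eps_k>0$
\emph{subexponential} if $\eps_k2^{\eta k}\to\infty$ for every
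$\eta>0$. The \emph{relative sequential barcode entropy} is
\[
  \hhbr(\varphi;L,L'):=\sup_{\{\eps_k\}}\,\limsup_{k\to\infty}
  \frac{\log^+b_{\eps_k}\big(L,L^k\big)}{k},
\]
where $\{\eps_k\}$ ranges over subexponential sequences and
$\log^+=\max\{\log,0\}$. Our main result is the following estimate,
which is uniform in $k$ and $\eps$.

\begin{Theorem}
  \label{thm:main}
  For every $\eta>0$ there exists a constant $C$ such that
  \[
    b_\eps\big(L,L^k\big)\leq C\,\eps^{-\eta}\,2^{(\htop(\varphi)+\eta)k}
  \]
  for all $k\geq 0$ and all $\eps\in(0,1]$.
\end{Theorem}

We prove the theorem in Section \ref{sec:pf-thm}. It contains the main
theorem of \cite{CGG:Growth}, Theorem 2.5 there, in a slightly stronger
form.

\begin{Corollary}
  \label{cor:seq}
  Assume that $\eps_k\geq 2^{-ak}$ for some $a>0$ and all large $k$, as
  is the case for every subexponential sequence. Then
  $b_{\eps_k}\big(L,L^k\big)$ grows at most exponentially, with rate at
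  most $\htop(\varphi)$. In particular,
  \[
    \hhbr(\varphi;L,L')\leq\htop(\varphi).
  \]
\end{Corollary}

\begin{proof}
  By Theorem \ref{thm:main} with $\eps=2^{-ak}$, the rate is at most
  $\htop(\varphi)+(1+a)\eta$ for every $\eta>0$.
\end{proof}

For comparison, when $\eps_k=2^{-ak}$ the original argument bounds the
rate by $\htop(\varphi)+ad$, where $d$ is the dimension of the
tomograph; see \cite[Rmk.\ 3.3]{CGG:Growth}.

When $M$ is closed and monotone, the absolute invariants
$b_\eps\big(\varphi^k\big)$ and $\hhbr(\varphi)$ are defined by taking
the diagonal in $M\times M$ as $L=L'$ and replacing $\varphi$ by
$\id\times\varphi$. This does not change the topological entropy, and we
recover \cite[Cor.\ 2.6]{CGG:Growth}.

\begin{Corollary}
  \label{cor:abs}
  Let $M$ be closed and monotone. Then the estimate of Theorem
  \ref{thm:main} holds for $b_\eps\big(\varphi^k\big)$, and
  $\hhbr(\varphi)\leq\htop(\varphi)$.
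\end{Corollary}

\section{Proofs and refinements}
\label{sec:proofs}

The first two parts of this section concern smooth maps of Euclidean
spaces, and symplectic geometry appears only in the third. We will use
two classical facts.
\begin{itemize}
\item \emph{The change of variables inequality}, \cite[3.2.3]{Fe}: if
  $G\colon\R^d\to\R^d$ is smooth and $S$ is compact, then
  $\vol G(S)\leq\int_S|\det DG|$. In particular, almost every value of
  $G$ is regular (Sard's lemma).
\item \emph{B\'ezout's inequality}, \cite[Lemma 1]{Mi}: a system of $d$
  polynomial equations of degree at most $N$ has at most $N^d$
  solutions in $\R^d$ with non-zero Jacobian.
\end{itemize}

\subsection{Polynomial approximation}
\label{sec:approx}

Let $E\subset\R^d$ be an arbitrary set and let $F\colon E\to\R^m$ be a
map. Denote by $\deg_\tau F\in[0,\infty]$ the least degree of a
polynomial map $P$ such that $|F-P|\leq\tau$ on $E$; constant maps have
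degree zero. For $\alpha>0$, set
\[
  c_\alpha(F):=\sup_{\tau>0}\,\tau^\alpha\deg_\tau F .
\]
Thus $F$ can be approximated within any $\tau>0$ by a polynomial map of
degree at most $c_\alpha(F)\tau^{-\alpha}$.

For a smooth map $g$ defined on $\R^m$ and a bounded set
$Y\subset\R^m$, we have
\begin{equation}
  \label{eq:Jackson}
  c_\alpha\big(g|_Y\big)<\infty\quad\textrm{for every }\alpha>0 .
\end{equation}
This is a weak form of Jackson's theorem. To see it, rescale so that
$Y\subset[-1,1]^m$ and expand $g(\cos\theta_1,\dots,\cos\theta_m)$ in a
Fourier cosine series. The partial sum of order $N$ is a polynomial of
degree at most $mN$ in the variables $\cos\theta_i$, and by smoothness
the error is $O(N^{-r})$ for every $r$.

\begin{Lemma}
  \label{lemma:comp}
  Let $g\colon\R^m\to\R^l$ be a smooth map whose first and second
  derivatives are bounded by $\lambda\geq1$, and let $Y\subset\R^m$ be
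  bounded. For every $\alpha>0$ there exists $\delta\in(0,1]$ such that
  \[
    c_\alpha(g\circ F)\leq(10\lambda)^\alpha\,c_\alpha(F)
  \]
  for every set $E\subset\R^d$ and every map $F\colon E\to Y$ with
  $\diam F(E)\leq\delta$.
\end{Lemma}

\begin{proof}
  By \eqref{eq:Jackson}, there is a constant $C$ such that, for every
  $t>0$, the maps $g$ and $Dg$ are within $t$ of polynomial maps $g_0$
  and $g_1$ of degree at most $Ct^{-\alpha/4}$ on the closed
  1-neighborhood of $Y$. Choose $\delta\in(0,1]$ with
  $1+C\delta^{\alpha/4}\leq2^\alpha$.

  We may assume that $c:=c_\alpha(F)<\infty$. Fix $\tau>0$ and write
  $\tau=5\lambda t$. If $t>\delta$, then
  $\diam g(F(E))\leq\lambda\delta<\tau$, and hence
  $\deg_\tau(g\circ F)=0$. If $t\leq\delta$, pick polynomial maps $P$
  and $Q$ such that
  \[
    |F-P|\leq\sqrt t,\quad\deg P\leq ct^{-\alpha/2}
    \qquad\textrm{and}\qquad
    |F-Q|\leq t,\quad\deg Q\leq ct^{-\alpha},
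  \]
  and set
  \[
    R:=g_0(P)+g_1(P)(Q-P).
  \]
  On $E$, we have
  \begin{align*}
    g(F)-R={}&\big[g(F)-g(P)-Dg(P)(F-P)\big]+Dg(P)(F-Q)\\
             &+(g-g_0)(P)+(Dg-g_1)(P)(Q-P).
  \end{align*}
  The four terms are bounded by $\lambda t/2$, $\lambda t$, $t$ and
  $2t$, respectively, and so $|g(F)-R|\leq\tau$. Finally,
  \[
    \deg R\leq Ct^{-\alpha/4}\cdot ct^{-\alpha/2}+ct^{-\alpha}
    =\big(1+Ct^{\alpha/4}\big)ct^{-\alpha}
    \leq2^\alpha ct^{-\alpha}=(10\lambda)^\alpha c\,\tau^{-\alpha}.
    \qedhere
  \]
\end{proof}

\subsection{Counting solutions}
\label{sec:count}

Consider compactly supported smooth maps
\[
  \sigma\colon\R^d\to\R^m,\qquad f\colon\R^m\to\R^m,\qquad
  u\colon\R^m\to\R^d,
\]
and set $G_k:=u\circ f^k\circ\sigma$ and $I:=[-1,1]^d$. Let $X$ be a
compact set with $\sigma(I)\subset X$ and $f(X)\subset X$, and let
$h:=\htop\big(f|_X\big)$.

\begin{Proposition}
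  \label{prop:count}
  For every $\eta>0$ there exists a constant $C$ such that
  \[
    \big|\{y\in I\mid G_k(y)=s,\ |\det DG_k(y)|\geq\mu\}\big|
    \leq C\mu^{-\eta}\,2^{(h+\eta)k}
  \]
  for all $k\geq0$, $s\in\R^d$ and $\mu\in(0,1]$.
\end{Proposition}

\begin{proof}
  We call the points being counted \emph{solutions}, and write $C$ for
  various constants independent of $k$, $s$ and $\mu$. The maps
  $F_j:=f^j\circ\sigma$ all take values in one bounded set $Y$. Let
  $\lambda\geq1$ bound the first and second derivatives of $\sigma$,
  $f$ and $u$. By the chain rule, the first and second derivatives of
  $F_0,\dots,F_k$ and $G_k$ are bounded by $B^{k+1}$, where
  $B:=10\lambda^4$. Choose $\alpha>0$ so small that
  \begin{equation}
    \label{eq:alpha}
    B^{(2d+4)d\alpha}\leq2^{\eta/2},
  \end{equation}
  and then $\delta$ so that Lemma \ref{lemma:comp} holds for both $g=f$
  and $g=u$. Set
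  \[
    A:=B^{k+1}/(\mu\delta)\geq10,\qquad\rho:=A^{-d-2},\qquad
    \tau:=A^{-2d-3}.
  \]

  \emph{Step 1: The solutions are isolated.} At a solution $y$, the
  singular values of $DG_k$ are at most $A$ and their product is at
  least $1/A$. Hence each of them is at least $A^{-d}$, and by Taylor's
  formula
  \[
    |G_k(y+v)-s|\geq A^{-d}|v|-A|v|^2/2\geq A^{-d}|v|/2
    \quad\textrm{for }|v|\leq2\rho .
  \]
  Therefore, the closed balls of radius $\rho$ centered at the
  solutions are disjoint, and hence finite in number. On their
  boundaries, $|G_k-s|\geq A\tau/2\geq5\tau$.

  \emph{Step 2: Approximation.} By the definition of topological
  entropy, $X$ is covered by at most $C2^{(h+\eta/2)k}$ sets $V$ such
  that $\diam f^j(V)\leq\delta/2$ for $0\leq j\leq k$. Fix one such
  $V$, and let $E\subset[-2,2]^d$ be the union of the balls from Step 1
  whose centers lie in $\sigma^{-1}(V)$. Then
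  \[
    \diam F_j(E)\leq\delta/2+2A\rho\leq\delta
    \quad\textrm{for }0\leq j\leq k .
  \]
  Applying Lemma \ref{lemma:comp} $k$ times with $g=f$ and once with
  $g=u$, and then using \eqref{eq:Jackson}, we see that
  \[
    c_\alpha\big(G_k|_E\big)\leq
    (10\lambda)^{(k+1)\alpha}\,c_\alpha\big(\sigma|_{[-2,2]^d}\big)
    \leq CA^\alpha .
  \]
  Thus $|G_k-P|\leq\tau$ on $E$ for some polynomial map $P$ with
  $\deg P\leq CA^{(2d+4)\alpha}$.

  \emph{Step 3: Counting.} By Step 1, the polynomial $p:=|P-s|^2$ is at
  most $\tau^2$ at the center of each ball in $E$ and at least
  $16\tau^2$ on its boundary. Let $w$ be a sufficiently small regular
  value of $\nabla p$. Then $p-\langle w,\cdot\rangle$ has an interior
  minimum in each ball, and this minimum solves the system $\nabla p=w$
  with non-zero Jacobian. By B\'ezout's inequality and
  \eqref{eq:alpha}, the number of balls in $E$ is at most
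  \[
    (2\deg P)^d\leq CA^{(2d+4)d\alpha}\leq C\mu^{-\eta}\,2^{\eta k/2}.
  \]
  Summing over the sets $V$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:pf-thm}

In view of \eqref{eq:stability}, we need a Hofer-small perturbation of
$L^k$ which meets $L$ transversely and in few points. We first write the
intersections as solutions of equations of the form $G_k=s$, and then
choose $s$.

Fix Hamiltonians $H_1,\dots,H_d$ whose vector fields $X_{H_i}$ span
$T_xM$ at every $x\in L$; for instance, one can cut off the coordinates
of an embedding of $M$ into $\R^d$. For $s\in\R^d$, let $\psi_s$ be the
time-one map of $\sum s_iH_i$. Clearly, $\|\psi_s\|_{\hn}=O(|s|)$. The
set
\[
  Z:=\{(x,s)\mid\psi_s(x)\in L\}\subset M\times\R^d
\]
is a submanifold diffeomorphic to $L\times\R^d$. Its tangent space at
$(x,0)$ consists of the pairs $(v,a)$ with
$v+\sum a_iX_{H_i}(x)\in T_xL$. Hence the projection $Z\to M$ is a
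submersion along $L\times\{0\}$. By the implicit function theorem, every
point of $L\times\{0\}$ lies in a chart of $Z$ of the form
\begin{equation}
  \label{eq:chart}
  (x,t)\mapsto\big(x,u(x,t)\big),\qquad(x,t)\in W\times(-1,1)^{d-n},
\end{equation}
where $W\subset M$ is open. Embed $M\times\R^{d-n}$ properly into some
$\R^m$. Shrinking the chart and rescaling $t$, we may assume that $u$
extends to a compactly supported smooth map $\R^m\to\R^d$. Since $L$ is
compact, finitely many such charts cover $Z\cap\{|s|\leq r\}$ for some
$r>0$.

Cover $L'$ by finitely many smoothly embedded cubes
$\kappa\colon[-1,1]^n\to L'$. Let $X$ be the product of $[-1,1]^{d-n}$
with a compact subset of $M$ containing $L'$ and the support of
$\varphi$. Extend $\kappa\times\id$ from $I$, and $\varphi\times\id$
from $X$, to compactly supported smooth maps $\sigma$ and $f$. We are
now in the setting of Section \ref{sec:count} with $h=\htop(\varphi)$.
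Each of the finitely many pairs $(u,\kappa)$ gives rise to the maps
\[
  G_k(z,t)=u\big(\varphi^k(\kappa(z)),t\big),\qquad(z,t)\in I .
\]

Fix $k$ and $\eps\in(0,1]$. The parameters $s$ with $|s|\leq r$ and
$\|\psi_s\|_{\hn}<\eps/2$ include a ball of volume at least a constant
times $\eps^d$. On the other hand, by the change of variables
inequality, the image under $G_k$ of the set
$\{y\in I\mid|\det DG_k(y)|\leq\mu\}$ has volume at most $2^d\mu$. Take
$\mu=\mu_0\eps^d$, where $\mu_0\in(0,1]$ is a small constant independent
of $k$ and $\eps$. Then some $s$ in that ball avoids these images for
all pairs $(u,\kappa)$. For this $s$, every solution $y\in I$ of
$G_k(y)=s$ satisfies $|\det DG_k(y)|>\mu$.

Let $x\in L^k$ and $\psi_s(x)\in L$. Then $(x,s)$ lies in one of the
charts \eqref{eq:chart}, so that $s=u(x,t)$, and
$x=\varphi^k(\kappa(z))$ for some $\kappa$ and $z$. Thus $x$ is
determined by a solution $y=(z,t)$ of one of the equations $G_k(y)=s$.
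By Proposition \ref{prop:count},
\[
  \big|L\cap\psi_s\big(L^k\big)\big|
  \leq C\eps^{-d\eta}\,2^{(\htop(\varphi)+\eta)k}
\]
with $C$ independent of $k$ and $\eps$.

Furthermore, these intersections are transverse. Indeed, suppose that
$v\in T_xL^k$ and $D\psi_s(v)$ is tangent to $L$. Then $(v,0)$ is
tangent to $Z$ at $(x,s)$, and hence, by \eqref{eq:chart}, $Du(v,w)=0$
for some $w\in\R^{d-n}$. Writing $v=D(\varphi^k\circ\kappa)(\zeta)$, we
obtain $DG_k(y)(\zeta,w)=0$. Since $DG_k(y)$ is invertible, $v=0$.

The theorem now follows from \eqref{eq:stability}, after $\eta$ is
replaced by $\eta/d$. \qed

\subsection{Total persistence and volume growth}
\label{sec:refinements}

We conclude with two consequences of the proof. The first concerns the
\emph{total persistence} $S_a\big(\varphi^k\big)$, the sum of the $a$th
powers of the finite bars of $\varphi^k$. In
\cite[Prop.\ 3.5]{CGG:Growth} its growth rate is bounded by
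$\htop(\varphi)$ when $a$ is at least the dimension of a tomograph.
Whether the rate can be infinite for smaller $a$ is left open in
\cite[Rmk.\ 3.7]{CGG:Growth}. For monotone $M$, it cannot.

\begin{Proposition}
  \label{prop:total}
  Let $M$ be closed and monotone, and let all iterates of $\varphi$ be
  non-degenerate. Then, for every $a>0$,
  \[
    \limsup_{k\to\infty}\frac{\log^+S_a\big(\varphi^k\big)}{k}
    \leq\htop(\varphi).
  \]
\end{Proposition}

\begin{proof}
  The finite bars of $\varphi^k$ are at most
  $\|\varphi^k\|_{\hn}\leq k\|\varphi\|_{\hn}$; see \cite{Us}. Grouping
  the bars not exceeding 1 dyadically, we have
  \[
    S_a\big(\varphi^k\big)\leq
    \big(k\|\varphi\|_{\hn}\big)^a\,b_1\big(\varphi^k\big)
    +\sum_{j\geq0}2^{-ja}\,b_{2^{-j-1}}\big(\varphi^k\big).
  \]
  By Corollary \ref{cor:abs}, the right-hand side is
  $O\big(k^a\,2^{(\htop(\varphi)+\eta)k}\big)$ for every
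  $\eta\in(0,a)$.
\end{proof}

\begin{Remark}[Yomdin's inequality]
  Proposition \ref{prop:count} also implies the $C^\infty$ case of
  Yomdin's bound on volume growth. Let $f$ be a smooth self-map of a
  closed manifold $X\subset\R^m$ and let $\sigma\colon I\to X$ be
  smooth. Extend both maps as above. The volume of $f^k\circ\sigma|_I$,
  counted with multiplicity, is at most $\sum_u\int_I|\det DG_k|$, where
  $u$ runs over the coordinate projections $\R^m\to\R^d$, cut off
  outside a neighborhood of $X$. The set where $|\det DG_k|<1$
  contributes at most $2^d$ to each integral. By the area formula,
  \cite[3.2.3]{Fe}, the rest equals the integral, over $s$ in the
  bounded set $u(X)$, of the number estimated in Proposition
  \ref{prop:count} with $\mu=1$. Hence the volume is
  $O\big(2^{(\htop(f)+\eta)k}\big)$ for every $\eta>0$.
\end{Remark}

\end{document}
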